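\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\capa}{cap}
\newcommand{\HDh}{\HD_{\rm hyp}}
\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title[Dimension of Julia components]{On Hausdorff dimension of periodic components of rational Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a periodic connected component of the Julia set of a rational map is a point, an analytic Jordan curve or an analytic arc, or else has Hausdorff dimension larger than 1. If the component is not the whole sphere, the same holds for the hyperbolic dimension. This was known for polynomials and for connected Julia sets.

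The result is local. It holds for every holomorphic map which, near an invariant continuum, is quasiconformally conjugate to a rational map near such a component.
\end{abstract}

\maketitle

\section{Introduction}

Components of sets are always connected components. A component is \emph{non-trivial} if it has more than one point. An \emph{analytic arc} is a Jordan arc which near each of its points is a conformal image of an interval, half-closed at the two ends.

A connected polynomial Julia set is a circle or a segment, or has dimension larger than 1, see \cite{Zd,P}. Bishop \cite{Bi} asked whether this remains true component by component. Przytycki and Zdunik \cite{PZ} settled the question for polynomials: a non-trivial periodic component is an analytic arc or has hyperbolic dimension larger than 1, and analytic arcs do occur. They also conjectured the dichotomy for connected Julia sets of rational maps. Hamilton \cite{Ha} had treated Jordan curves, and the conjecture was recently proved by Gao and Xu \cite{GX}.

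This leaves open the components of disconnected rational Julia sets. A lower bound for the dimension of the whole Julia set says nothing about a given component, as the examples in \cite{PZ} show. By a theorem of McMullen each non-trivial periodic component is a quasiconformal image of a connected Julia set, but quasiconformal maps can lower the dimension to 1. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be a rational map of degree at least $2$ and let $K\ne\hC$ be a non-trivial periodic component of its Julia set $J(f)$. Then either $K$ is an analytic Jordan curve or an analytic arc, or
$$\HD(K)\ge\HDh(K)>1 .$$
\end{theorem}

Here $\HD$ is the Hausdorff dimension. The hyperbolic dimension $\HDh(K)$ is the supremum of the Hausdorff dimensions of isolated expanding subsets of $K$, invariant under the first return map to $K$.

For polynomials Theorem \ref{thm:main} gives the alternative of \cite{PZ}. For $K=J(f)$ it gives the theorem of \cite{GX}, since by Fatou \cite{Fa} a Julia set which is an analytic curve is a circle or a circular arc. Neither result is used in the proof.

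We prove more. The map has to be holomorphic only near $K$.

\begin{theorem}\label{thm:local}
Let $K\subset\C$ be a continuum with more than one point and let $f$ be holomorphic near $K$. Suppose that there are a rational map $R$ of degree at least $2$ and a quasiconformal homeomorphism $\Phi$ of $\hC$ such that $\Phi(K)$ is a component of $J(R)$ fixed by $R$, and $\Phi\circ f=R\circ\Phi$ near $K$. Then $K$ is an analytic Jordan curve or an analytic arc, or $\HDh(K)>1$.
\end{theorem}

Theorem \ref{thm:main} is the case $\Phi={\rm id}$, applied to an iterate.

The proof depends on the dynamics along the periodic components of $\hC\setminus K$. In Section \ref{sec:exp} we assume that one of them is expanding, with parabolic points allowed. We use the martingale of $\log|\varphi'|$, for a Riemann map $\varphi$, following the approach of Makarov \cite{Ma}, of \cite{PUZ,Zd,P}, and of Bishop and Jones \cite{BJ}.

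The main new difficulty, treated in Section \ref{sec:rot}, arises when all of them carry rotations. For the whole Julia set, Gao and Xu push forward a 1-form with two poles in a rotation domain and apply the triangle inequality. We borrow from them the idea of pushing forward 1-forms. Their exact formula, however, needs all the preimages of a point. If only the preimages in $K$ are kept, an error appears which is of the same order as the gain in the triangle inequality. We show that the $k$-th Fourier mode of the rotation survives these errors for a time exponential in $k$. This produces approximate eigenforms, which we then exclude by a periodic point argument and a maximum principle on $K$.

Section \ref{sec:ex} shows that analytic Jordan curves occur as proper components, and so does the situation of Section \ref{sec:rot}.

\section{Basic notions, sides of a component and a subconformal measure}\label{sec:basic}

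We work in the setting of Theorem \ref{thm:local} and extend $f$ to the sphere by $f=\Phi^{-1}\circ R\circ\Phi$. Then $f$ is a branched covering of degree $d=\deg R$ with at most $2d-2$ critical points. We may replace $f$ by an iterate, and we may move $\infty$ to any point outside $K$. Derivatives are Euclidean. We write $A\lesssim B$ for $A\le CB$ with a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

The set $K$ is one of the finitely many components of $f^{-1}(K)$. So it has an open neighbourhood $N\subset\C$ on which $f$ is holomorphic and finite, with
\begin{equation}\label{eq:N}
f^{-1}(K)\cap N=K .
\end{equation}

\begin{thmA}[McMullen {\cite[Theorem 3.4]{Mc}}]
Let $K_0$ be a non-trivial fixed component of the Julia set of a rational map $R$. There are a rational map $R_0$ of degree at least $2$ and a quasiconformal homeomorphism of $\hC$ which maps $K_0$ onto $J(R_0)$ and conjugates $R|_{K_0}$ to $R_0|_{J(R_0)}$.
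\end{thmA}

In particular $f|_K$ has positive entropy and is \emph{exact}: every non-empty relatively open subset of $K$ is mapped onto $K$ by some iterate.

\subsection*{Sides}
We call the components of $\hC\setminus K$ \emph{sides}. They are simply connected, and all but finitely many of them lie in $N$. A \emph{collar} of a side $\Omega$ is an annulus obtained by removing a closed Jordan disc from $\Omega$. All sufficiently thin collars of $\Omega$ are mapped into one side, denoted by $f_*\Omega$. The component of $\Omega\setminus f^{-1}(K)$ containing them is mapped properly onto $f_*\Omega$, and it equals $\Omega$ if $\Omega\subset N$. Hence each side has at most $d$ preimages under $f_*$. Moreover, each thin collar of $f_*\Omega$ is covered by a unique collar of $\Omega$, its \emph{pull-back}, which becomes arbitrarily thin together with it.

Let $f_*\Omega=\Omega$ and let $\varphi:\D\to\Omega$ be a Riemann map. By reflection, $g=\varphi^{-1}\circ f\circ\varphi$ extends holomorphically to a neighbourhood of the unit circle $\T$. On $\T$ it is an orientation preserving covering without critical points. We say that $\Omega$ is
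\begin{itemize}
\item an \emph{expanding side} if $g|_\T$ is topologically conjugate to $z^D$, $D\ge2$;
\item a \emph{rotation side} if there is a conformal map $\psi$ from an annulus $\{r_*<|\zeta|<1\}$ onto a collar of $\Omega$, with $\T$ corresponding to $\partial\Omega$, such that $f(\psi(\zeta))=\psi(\lambda\zeta)$, where $|\lambda|=1$ and $\lambda$ is not a root of unity.
\end{itemize}
The next statement is essentially contained in \cite{Mc}. We give a proof.

\begin{proposition}\label{prop:sides}
Every side is eventually periodic under $f_*$, and only finitely many sides are periodic. A fixed side is an expanding side or a rotation side.
\end{proposition}

\begin{proof}
These properties pass from $R$ to $f$; for the last one, uniformize a thin invariant collar. So we assume that $f$ is rational. A side whose whole orbit lies in $N$ is a Fatou component, by Montel's theorem. Thus the first two assertions follow from Sullivan's theorem and the finiteness of the number of periodic Fatou components.

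Let $\Omega$ be fixed. We claim that no periodic point of $g$ attracts an arc of $\T$. Otherwise there is a disc $B$ centred on $\T$ on which the iterates of $g$ are univalent, stay near $\T$ and converge to a cycle. The orbits of points of $\varphi(B\cap\D)$ then lie in the Fatou set, stay in $\Omega$ and tend to $K$. So they fall into a parabolic basin contained in $\Omega$. The hyperbolic distance between two such orbits tends to $0$ in the basin, hence in $\Omega$. But by the Koebe theorem the hyperbolic distance in $\D$ between $g^n(\zeta)$ and $g^n(\zeta')$ is bounded below, for $\zeta\ne\zeta'$ in $B\cap\D$. This proves the claim.

No iterate of $g$ is the identity, and $g$ has no wandering arcs \cite[Chapter IV]{MS}. Therefore $\Omega$ is expanding if $\deg g\ge2$. If $\deg g=1$, the claim shows that $g$ has no periodic points on $\T$.

Let $\deg g=1$. Since $K$ is a component of $J(f)$, there are Jordan curves $\gamma\subset\D$ surrounding $0$, arbitrarily close to $\T$, with $\varphi(\gamma)$ in the Fatou set. Let $A(\gamma)$ be the annulus between $\gamma$ and $\T$. The annuli $A(\gamma)$ and $A(g(\gamma))$ have equal moduli, so $\gamma$ meets $g(\gamma)$. Hence $\varphi(\gamma)$ lies in a fixed Fatou component, and one such component $U$ contains curves $\varphi(\gamma)$ with $\gamma$ arbitrarily close to $\T$. If $U$ is a Siegel disc or a Herman ring, then it contains a collar and $\Omega$ is a rotation side.

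Suppose that $U$ is the immediate basin of an attracting or parabolic point $z_*$. If $z_*\in K$, an invariant path in $U$ landing at $z_*$ gives a fixed point of $g$ on $\T$, which is impossible. So $z_*\notin K$. Let $P\subset U$ be an invariant disc or petal for $z_*$, and let $P_n$ be the component of $f^{-n}(P)$ containing $P$. These sets increase to $U$, and their closures miss $K$. Take $n$ such that $P_n$ contains a curve $\varphi(\gamma)$ with $\gamma$ very close to $\T$, and take $\gamma'$ with $\varphi(A(\gamma'))\cap P_n=\emptyset$. By induction the annuli $g^{-j}(A(\gamma'))$ are defined and miss $\varphi^{-1}(P_{n+j})$. So they shrink to $\T$, although their moduli are equal. This is a contradiction.
\end{proof}

\subsection*{A subconformal measure}
We say that an inverse branch of an iterate \emph{preserves} $K$ if it maps the points of $K$ in its domain into $K$. For an invariant probability measure $\mu$ on $K$ we denote by $h_\mu$ its entropy, and put $\chi_\mu=\int\log|f'|\,d\mu$. We use the following form of the theory of Ruelle, Pesin and Katok.

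\begin{thmB}[{\cite[Chapter 11, in particular Section 11.6]{PU}}]
Let $\mu$ be an ergodic measure on $K$ with $h_\mu>0$. Then $\chi_\mu>0$. For every $\eps>0$ there are a disc $V$ and at least two inverse branches of one iterate of $f$, preserving $K$, with disjoint images relatively compact in $V$, whose limit set has dimension larger than $h_\mu/\chi_\mu-\eps$. In particular $\HDh(K)\ge h_\mu/\chi_\mu$.
\end{thmB}

The branches constructed there follow typical backward orbits and have small intermediate images. This is why they preserve $K$, see \eqref{eq:N}.

For a Borel function $h\ge0$ on $K$ put
$$Lh(a)=\sum_{y\in K,\ f(y)=a}\frac{h(y)}{|f'(y)|},$$
with the conventions $1/0=\infty$ and $0\cdot\infty=0$. The next lemma is a variant of the construction in \cite{DU}.

\begin{lemma}\label{lem:nu}
If $\HDh(K)\le1$, there is a probability measure $\nu$ on $K$ such that $\int Lh\,d\nu\le\int h\,d\nu$ for every Borel function $h\ge0$.
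\end{lemma}

\begin{proof}
Every ergodic $\mu$ on $K$ has $\chi_\mu\ge0$. Otherwise $\int\log(|f'|+\eps)\,d\mu<0$ for small $\eps$. Then a typical point has a neighbourhood all of whose images are small, contrary to exactness. With Theorem B this gives $h_\mu\le\chi_\mu$.

Put $\phi_\eps=-\log\max(|f'|,\eps)$. By the variational principle the topological pressure of $\phi_\eps$ on $K$ is at most $0$. Define $L_\eps$ like $L$, with the weights $e^{\phi_\eps}$ and counting preimages with multiplicity. By \eqref{eq:N}, $L_\eps$ acts on $C(K)$.

The map $f$ is injective on small discs centred on $K$, except near the critical points in $K$. None of these is periodic, so orbits visit their small neighbourhoods with uniformly small frequency. Hence an $(n,\delta)$-Bowen ball contains at most $Ce^{c(\delta)n}$ preimages of a given point under $f^n$, counted with multiplicity, where $c(\delta)\to0$ as $\delta\to0$. So the logarithm of the spectral radius of $L_\eps$ is at most the pressure, and the radius is at most 1.

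By the Schauder--Tychonoff theorem $L_\eps^*$ has an eigenvector $\nu_\eps$ which is a probability measure. For $\eps'<\eps$ we get $L_\eps^*\nu_{\eps'}\le L_{\eps'}^*\nu_{\eps'}\le\nu_{\eps'}$. A weak limit $\nu$ of the $\nu_{\eps'}$ satisfies $L_\eps^*\nu\le\nu$ for all $\eps$. Now use monotone convergence.
\end{proof}

The measure $\nu$ vanishes on the critical values of the iterates of $f|_K$, where $L^n1=\infty$. Images of null sets are null, so by exactness $\nu$ is positive on non-empty relatively open sets. If $F$ is an inverse branch preserving $K$, then for Borel sets $A$ in its domain
\begin{equation}\label{eq:branch}
\nu(F(A))\ge\int_A|F'|\,d\nu .
\end{equation}

Pass to an iterate for which all periodic sides are fixed. Theorem \ref{thm:local} follows from Proposition \ref{prop:sides} and Propositions \ref{prop:exp} and \ref{prop:rot} below.

\section{Expanding sides}\label{sec:exp}

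\begin{proposition}\label{prop:exp}
If $f$ has a fixed expanding side $\Omega$ and $\HDh(K)\le1$, then $K$ is an analytic Jordan curve or an analytic arc.
\end{proposition}

We identify $\T$ with $\mathbb R/2\pi\mathbb Z$ and write $\varphi(\zeta)$ for the value of the Riemann map at $e^{i\zeta}$. Thus $\varphi$ is holomorphic, and $f\circ\varphi=\varphi\circ g$, on a strip $0<\operatorname{Im}\zeta<y_0$.

\begin{thmC}[Lomonaco, Petersen and Shen \cite{LPS}]
An analytic covering of $\T$ without critical points, topologically conjugate to $z^D$ with $D\ge2$, is analytically conjugate to a map whose derivative exceeds $1$ except at finitely many parabolic periodic points.
\end{thmC}

Passing to an iterate, we assume that the parabolic points of $g$ are fixed. We take $\nu$ from Lemma \ref{lem:nu} for this iterate.

\begin{lemma}\label{lem:induce}
There is an arbitrarily short arc $I$ with the following properties. The first return map of $g$ to $I$ has inverse branches $\gamma_j:I\to I_j$, with return times $\tau_j$, and the disjoint arcs $I_j$ cover $I$ up to measure zero. For a word $w=j_1\dots j_s$ put $\gamma_w=\gamma_{j_1}\circ\dots\circ\gamma_{j_s}$, $I_w=\gamma_w(I)$, $\tau_w=\sum_i\tau_{j_i}$ and $|w|=s$. There are $\vartheta<1$ and $0<\eta<1$ such that:
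\begin{enumerate}
\item[(a)] all $\gamma_w$ extend univalently to one complex neighbourhood $B$ of $\overline I$, on which $|\gamma_w'|\asymp|I_w|\lesssim\vartheta^{|w|}$, and all the sets $g^i(\gamma_w(B))$, $0\le i\le\tau_w$, lie in $\{|\operatorname{Im}\zeta|<y_0\}$;
\item[(b)] $\sum_j|I_j|^{1-\eta}<\infty$ and $\tau_j\lesssim1/|I_j|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the coordinate of Theorem C. Cut $\T$ at the $\ell$-th preimages of the fixed points, with $\ell$ large. Let $Y$ be the union of those arcs of this Markov partition which are not adjacent to parabolic points. By the local theory of parabolic points, the first return map to $Y$ is Markov and uniformly expanding. It has a bounded number of branches with each return time $n$, of length $\lesssim n^{-1-1/p}$ for some $p\ge1$. Along each of these branches, the derivatives of the intermediate inverse branches have a bounded sum.

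It follows that $\sum_{i\le n}|(g^i\circ\gamma)'(\xi)|\lesssim1$ for every branch $\gamma$ of $g^{-n}$ and every $\xi\in\overline Y$. By the usual distortion argument, all these branches extend with bounded distortion to a fixed small complex neighbourhood of each arc of $Y$. Take for $I$ one of these arcs. This gives (a).

Let $\mathcal J_n$ be the set of $j$ for which $I_j$ makes $n$ visits to $Y$ before returning to $I$. By bounded distortion and transitivity, the measure of the set of points making at least $n$ such visits decays exponentially. Also $\sum_{\mathcal J_n}|I_j|^{1-\eta_0}\le C^n$ if $(1+1/p)(1-\eta_0)>1$. H\"older's inequality gives the first part of (b) for small $\eta$. The second part holds because the arcs $g^i(I_j)$, $0\le i<\tau_j$, are disjoint and not shorter than $I_j$.
\end{proof}

We give a word $w$ of length $s$ the probability $|I_w|/|I|$. Note that $|I_{wu}|\asymp|I_w||I_u|$.

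\subsection*{Good words}
Fix $\xi_0\in I$ such that $\varphi(\xi_0+it)$ has a limit $x\in K$ as $t\to0$, and $x$ is not in the forward orbit of a critical point. Almost every point of $I$ has these properties. For small $r$ let $V=\D(x,r)$. Choose $a=\xi_0+iy\in B$, $y>0$, so that the segment $(\xi_0,a]$ lies in $B$ and is mapped by $\varphi$ into $V$.

Call $w$ \emph{good} if $f^{-\tau_w}$ has a univalent continuous branch $F_w$ on $4V=\D(x,4r)$ with $F_w(\varphi(a))=\varphi(\gamma_w(a))$. Then
\begin{equation}\label{eq:conj}
F_w\circ\varphi=\varphi\circ\gamma_w\quad\text{near the segment }(\xi_0,a],
\end{equation}
and therefore $F_w(x)\in\partial\Omega$. By the shrinking lemma for univalent inverse branches of $R$, the diameters of the sets $f^i(F_w(2V))$, $0\le i\le\tau_w$, tend to $0$ with $r$, uniformly in $w$ and $i$. So for small $r$ these sets lie in $N$. Hence $F_w$ is holomorphic on $2V$ and preserves $K$ there. We write $|F_w'|$ for $|F_w'(x)|$. By the Koebe theorem it is comparable to the derivative at any point of $V$.

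The next lemma adapts the classical count of inverse branches, see \cite{Ly}.

\begin{lemma}\label{lem:good}
The probability that a word of length $s$ is not good tends to $0$ as $r\to0$, uniformly in $s$.
\end{lemma}

\begin{proof}
If $w$ is not good, pull $4V$ back along the orbit of $\varphi(\gamma_w(a))$, which ends at $\varphi(a)$. Let $k\le\tau_w$ be the first step at which the pull-back contains a critical point. This pull-back is mapped onto $4V$ with degree at most $d$, and $f^{-k}(4V)$ has at most $2d-2$ components containing critical points. So for each $k$ there are at most $2d^2$ possibilities for the point $g^{\tau_w-k}(\gamma_w(a))$.

Let $\mathcal B_i$ be the event that step $k$ occurs within the $i$-th letter of $w$ from the end. The above point determines the branch of $g^{-k}$ on $I$, and hence the last $i-1$ letters of $w$. The probability of a given ending of length $i-1$ is $\lesssim\vartheta^i$. By Lemma \ref{lem:induce}(b), the last $i$ letters have total time at least $T$ with probability $\lesssim i^2T^{-\eta}$. Taking $T=\vartheta^{-i/2}$ we obtain
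$$\Prob(\mathcal B_i)\lesssim T\vartheta^i+i^2T^{-\eta}=\vartheta^{i/2}+i^2\vartheta^{\eta i/2},$$
uniformly in $r$ and $s$. This bound is summable in $i$. Since $x$ is not postcritical, we also have $k\ge k(r)$, where $k(r)\to\infty$ as $r\to0$. So $\Prob(\mathcal B_i)\lesssim i^2k(r)^{-\eta}$ tends to $0$ for each $i$.
\end{proof}

From now on constants may depend on $r$.

\begin{lemma}\label{lem:overlap}
For each integer $n$, the sets $F_w(V)$ with $w$ good and $2^{-n-1}<|F_w'|\le2^{-n}$ have overlap bounded independently of $n$.
\end{lemma}

\begin{proof}
Let $D$ be a small disc centred at $a$. The points of $\gamma_w(D)$ have imaginary part $\asymp|I_w|$ and distance $\lesssim|I_w|$ from $I_w$. The arcs $I_w$ are nested or disjoint, and nested ones shrink geometrically. So the sets $\gamma_w(D)$, over all words, have bounded overlap, and so do the sets $\varphi(\gamma_w(D))$. For the words in the statement, $F_w(V)$ has diameter $\asymp2^{-n}$ and contains $\varphi(\gamma_w(D))$, which contains a disc of radius $\asymp2^{-n}$. Compare areas.
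\end{proof}

\subsection*{The martingale}
We recall a construction from \cite{Ma}. For a short interval $A$ put
$$b_A=\lim_{t\to0}\frac1{|A|}\int_A\log|\varphi'(\xi+it)|\,d\xi .$$
Apply Cauchy's theorem to $\log\varphi'$ on the square over $A$, and use $|\varphi''/\varphi'|\lesssim1/\operatorname{Im}\zeta$. This shows that a primitive of $\log\varphi'$ is continuous up to the real axis, that the limit exists, and that $b_A$ differs by a bounded amount from $\log|\varphi'|$ at the centre of the square. Thus
\begin{equation}\label{eq:bloch}
|b_A-b_{A'}|\lesssim1+\log(|A'|/|A|)\quad\text{for }A\subset A',
\end{equation}
and by \eqref{eq:conj}
\begin{equation}\label{eq:size}
|F_w'|\asymp e^{b_{I_w}}|I_w|\quad\text{for good }w .
\end{equation}

If $A$ is, up to measure zero, a disjoint union of intervals $A_j$ with $\sum|A_j|^{1-\eta}<\infty$, then
\begin{equation}\label{eq:add}
|A|b_A=\sum_j|A_j|b_{A_j}.
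\end{equation}
Indeed, the formula holds for finite unions. After removing the $n$ longest $A_j$ we are left with at most $n+1$ intervals of total length $O(n^{-\eta})$. By \eqref{eq:bloch} they contribute $O(n^{-\eta}\log n)$.

Put $X_s=b_{I_w}$ on $I_w$, for $|w|=s$. By \eqref{eq:add} this is a martingale on $I$. By \eqref{eq:bloch} and Lemma \ref{lem:induce}(b) its increments have uniformly bounded fourth moments. Burkholder's inequality gives
\begin{equation}\label{eq:fourth}
\E(X_s-X_0)^4\lesssim s^2 .
\end{equation}

\begin{lemma}\label{lem:var}
If $\varphi$ has no holomorphic extension to a neighbourhood of $\xi_0$, then $\E(X_s-X_0)^2\ge cs$ for some $c>0$ and all large $s$.
\end{lemma}

\begin{proof}
Fix $r$ such that the words of each length are good with probability at least $1/2$. Martingale increments are orthogonal. So it suffices to find $\ell$ and $c>0$ such that
$$\E\big((X_{|w|+\ell}-X_{|w|})^2\,\big|\,I_w\big)\ge c$$
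for all sufficiently long good words $w$. If this is impossible, there are good words $w_n$ with $|w_n|\to\infty$ such that $b_{I_{w_nu}}-b_{I_{w_n}}\to0$ for every word $u$.

Let $\alpha_n$ be the increasing affine map from $(0,1)$ onto $I_{w_n}$. Choose complex affine maps $A_n$ so that $\varphi_n=A_n\circ\varphi\circ\alpha_n$ satisfies $\varphi_n(i)=0$ and $\varphi_n'(i)=1$. Along a subsequence, the maps $\varphi_n$, $\alpha_n^{-1}\circ\gamma_{w_n}$ and $A_n\circ F_{w_n}$ converge to univalent maps $\varphi_\infty$, $\gamma_\infty$ and $F_\infty$, on the upper half-plane, on $B$ and on $V$ respectively. By \eqref{eq:conj},
$$F_\infty\circ\varphi=\varphi_\infty\circ\gamma_\infty\quad\text{near }(\xi_0,a].$$
The averages $b_A$ pass to the limit, by their expression as integrals over three sides of a square. So for $\varphi_\infty$ they take the same value on all the intervals $\gamma_\infty(I_u)$. By \eqref{eq:add} and continuity they take this value on all subintervals of $(0,1)$. Hence the real part of a primitive of $\log\varphi_\infty'$ is affine on $(0,1)$. By reflection, $\varphi_\infty$ extends holomorphically across $(0,1)$. Now $\varphi_\infty(\gamma_\infty(\xi_0))=F_\infty(x)$, so $F_\infty^{-1}\circ\varphi_\infty\circ\gamma_\infty$ extends $\varphi$ to a neighbourhood of $\xi_0$. This is a contradiction.
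\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
\emph{Step 1: $\varphi$ extends across $\T$.} Suppose that $\varphi$ does not extend near $\xi_0$. By Lemma \ref{lem:var}, \eqref{eq:fourth} and the Paley--Zygmund inequality, there is $c>0$ such that $\Prob(X_s\ge c\sqrt s)\ge c$ for large $s$. Choose $r$ so that a word is not good with probability less than $c/4$. By Markov's inequality there is $C$ such that $|I_w|\ge e^{-Cs}$ with probability at least $1-c/4$.

Let $\mathcal W_s$ be the set of good words of length $s$ satisfying both inequalities. It has probability at least $c/2$. For $w\in\mathcal W_s$, the numbers $|F_w'|$ lie in $O(s)$ dyadic intervals. By \eqref{eq:size}, \eqref{eq:branch} and Lemma \ref{lem:overlap},
$$e^{c\sqrt s}\lesssim\sum_{w\in\mathcal W_s}|F_w'|\lesssim\sum_{w\in\mathcal W_s}\nu(F_w(V))\lesssim s .$$
This is false for large $s$. So $\varphi$ extends near $\xi_0$. Every arc is mapped onto $\T$ by some $g^n$, so the relation $f^n\circ\varphi=\varphi\circ g^n$ extends $\varphi$ across all of $\T$. Put $\Gamma=\varphi(\T)=\partial\Omega$. Then $f(\Gamma)=\Gamma$.

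\emph{Step 2: $K=\Gamma$.} Now $\varphi'$ has finitely many zeros on $\T$, so $X_s$ is bounded below on a set of probability at least $3/4$, uniformly in large $s$. For small $r$, Lemma \ref{lem:good} and \eqref{eq:size} give $\sum|F_w'|=\infty$, where the sum is over all good words.

Suppose that $K\cap V\not\subset\Gamma$, and take a disc $V'\Subset V\setminus\Gamma$ centred on $K$. The set $F_w(V\setminus\Gamma)$ misses $\Gamma$, while $F_w(x)\in\Gamma$. By the Koebe theorem, all points of $F_w(V')$ are at distance $\asymp|F_w'|$ from $\Gamma$. Together with Lemma \ref{lem:overlap}, this shows that the sets $F_w(V')$, over all good words, have bounded overlap. By \eqref{eq:branch} we get $\nu(V')\sum|F_w'|<\infty$, a contradiction. So $K\cap V\subset\Gamma$, and $K=\Gamma$ by exactness.

\emph{Step 3: the shape of $K$.} As an analytic image of $\T$, the set $K$ contains a relatively open regular analytic arc. By exactness every $z\in K$ has a preimage $z'$ in this arc under some $f^n$. Near $z'$ the sets $f^{-n}(K)$ and $K$ coincide. So the arc is invariant under the local deck group of $f^n$ at $z'$, and this group must have order 1 or 2. In the first case $K$ is a regular analytic arc near $z$. In the second case choose local coordinates in which $f^n(u)=u^2$. The arc has an odd parametrization $u=t\,h(t^2)$ with $h(0)\neq0$. So near $z$ the set $K$ is the image of $[0,\eps)$ under the conformal map $t\mapsto t\,h(t)^2$. Since $K$ is a continuum, it is an analytic Jordan curve or an analytic arc.
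\end{proof}

\section{Rotation sides}\label{sec:rot}

\begin{proposition}\label{prop:rot}
If all periodic sides are fixed rotation sides, then $\HDh(K)>1$.
\end{proposition}

We start with a maximum principle. Its proof is modelled on the proof that Julia sets are uniformly perfect, see \cite{MR}. For the potential theory we refer to \cite{Ra}. ``Quasi-everywhere'' means outside a polar set.

\begin{lemma}\label{lem:max}
Let $X\subset K$ be a non-polar Cantor set and let $E=\bigcup_{n\ge0}(f|_K)^{-n}(X)$. If $u$ is subharmonic near $K$ and $u\le m$ quasi-everywhere on $E$, then $u\le m$ on $K$.
\end{lemma}

\begin{proof}
By Theorem A, a quasiconformal map $\Phi_0$ conjugates $f|_K$ to a rational map $R_0$ on its Julia set $J_0\subset\C$. Put $X_0=\Phi_0(X)$ and $S_n=\bigcup_{j\le n}R_0^{-j}(X_0)$. The set $X_0$ is non-polar.

\emph{Claim. For every $H>1$ there is $c_0>0$ such that, for all $x\in J_0$ and all small $r$, the capacity of $S_n\cap\overline\D(x,r)$ relative to $\D(x,Hr)$ is at least $c_0$ when $n$ is large enough.}

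Let $\sigma\le1$ be the chordal distance. The Green function of $\hC\setminus X_0$ satisfies
\begin{equation}\label{eq:green}
\mathcal G_{\hC\setminus X_0}(z,z')\le\log(1/\sigma(z,z'))+C .
\end{equation}
To see this, subtract from $\log(1/\sigma(\cdot,z'))$ the bounded chordal potential of a probability measure on $X_0$. The difference is harmonic off $X_0\cup\{z'\}$ and bounded below.

Fix a small $\kappa>0$, independent of $x$ and $r$. Choose $n$ with $R_0^n(\D(x,\kappa r/4))\supset J_0$. Rescale $\D(x,r)$ to $\D$, and suppose that the relative capacity of $S=S_n\cap\overline\D$ is small in terms of $\kappa$ and $H$. Then the capacitary potential of $S$ has small mean over $\D(0,\kappa/4)$. So it is at most $1/4$ at some point $z_0\notin S$ of this disc.

Let $U$ be the component of $\D\setminus S$ containing $z_0$. Let $\beta$ be its harmonic measure at $z_0$, restricted to $\D$. The mass of $\beta$ is at most $1/4$. The function
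$$\mathcal G_\D(z,z_0)-\int\mathcal G_\D(z,\zeta)\,d\beta(\zeta)$$
equals $\mathcal G_U(z,z_0)$ on $U$ and vanishes quasi-everywhere on $\D\setminus U$. On the circle $|z-z_0|=t$ the integrand is at most $\log\big(2/|t-|\zeta-z_0||\big)$. Averaging over $t\in[\kappa/2,\kappa]$, we find a circle on which the function is at least $\frac34\log(1/\kappa)-C$. This circle bounds a disc $D\supset\D(0,\kappa/4)$.

For $j\le n$ the map $R_0^j$ sends $U$ into $\hC\setminus X_0$. By Lindel\"of's principle and \eqref{eq:green},
$$\sigma(R_0^j(z),R_0^j(z_0))\le\delta:=C\kappa^{3/4}$$
quasi-everywhere on $\partial D$, hence everywhere on $\partial D$. The same bound holds on $D$, by induction on $j$. Indeed, if it holds for $j-1$ and $\kappa$ is small, then $R_0^j(D)$ lies in the hemisphere centred at $R_0^j(z_0)$, and the maximum principle applies. For small $\kappa$ this contradicts $R_0^n(D)\supset J_0$. The claim is proved.

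Now suppose that $u(x)>m$ for some $x\in K$. Given $\eps>0$, take a small disc $\D(x,\rho)$ on which $u<u(x)+\eps$. The function $v=(u(x)+\eps-u)/(u(x)-m)$ is positive and superharmonic there, $v\ge1$ quasi-everywhere on $E$, and $v(x)\lesssim\eps$. So every compact subset of $E\cap\overline\D(x,\rho/2)$ has capacity $\lesssim\eps$ relative to $\D(x,\rho)$. The map $\Phi_0$ is quasisymmetric and changes relative capacities by a bounded factor. For small $\eps$ this contradicts the claim at $\Phi_0(x)$.
\end{proof}

We prove Proposition \ref{prop:rot} by contradiction, assuming $\HDh(K)\le1$. By Theorem B, after passing to an iterate, there are two branches $G_1,G_2$ of $f^{-1}$ on a disc $V$ which preserve $K$ and have disjoint images relatively compact in $V$. Let $X\subset K$ be their limit set, which is non-polar. Let $p$ be the fixed point of $G_1$ and put $\omega=G_1'(p)$, so that $0<|\omega|<1$.

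We place $\infty$ in a fixed side $\Delta$ and take $\nu$ from Lemma \ref{lem:nu}. Let $\|\cdot\|_1$ denote the norm in $L^1(\nu)$. After shrinking $V$ slightly, there are $\Lambda>1$ and $\vartheta<1$ such that every composition $G$ of $n$ of the maps $G_1,G_2$ satisfies $\Lambda^{-n}\le|G'|\lesssim\vartheta^n$ on $V$. So by \eqref{eq:branch} there is $A$ with
\begin{equation}\label{eq:lower}
\nu(\D(x,s))\gtrsim s^A\qquad(x\in X,\ 0<s<1).
\end{equation}

\subsection*{Pushing forward 1-forms near $K$}
Let $\mathcal S$ be a finite set of sides, invariant under $f_*$, which contains all fixed sides and all sides not contained in $N$. In each $\Omega\in\mathcal S$ choose collars $C_\Omega\subset\widehat C_\Omega$, bounded by disjoint analytic curves $\Gamma_\Omega$ and $\widehat\Gamma_\Omega$, so that:
\begin{itemize}
\item $\widehat C_\Omega\cup\widehat\Gamma_\Omega$ lies in $N$ and contains no critical value of $f$;
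\item if $\Omega$ is fixed, both curves are circles in the rotation coordinate $\psi_\Omega$;
\item if $\Omega$ is not fixed, the pull-back of $\widehat C_{f_*\Omega}$ to $\Omega$, with its boundary curve, lies in $C_\Omega$.
\end{itemize}
This can be done by treating each non-fixed side before its image.

Let $W$ be the union of $K$, the collars $C_\Omega$ and the sides outside $\mathcal S$. It is a bounded domain whose boundary consists of the curves $\Gamma_\Omega$. Define $\widehat W$ in the same way, using the collars $\widehat C_\Omega$. Let $W'$ be the union of $K$, the sides $\Omega$ with $f_*\Omega\notin\mathcal S$, and the pull-backs of the collars $\widehat C_{f_*\Omega}$ to the other sides. Then $f:W'\to\widehat W$ is proper and holomorphic, and $W'\cap f^{-1}(K)=K$.

For $h$ holomorphic on $W$ and continuous on $\overline W$ put
$$Th(a)=\sum_{y\in W',\ f(y)=a}\frac{h(y)}{f'(y)},\qquad a\in\overline W .$$
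All these $y$ lie in $\overline W$. The form $Th\,dz$ is the push-forward of $h\,dz$, so the singularities at critical values are removable and $Th$ belongs to the same class as $h$. We have $|Th|\le L|h|$ almost everywhere with respect to $\nu$. Hence $\|Th\|_1\le\|h\|_1$.

On $C_\Omega\cup\Gamma_\Omega$ we split $Th$ into two parts. The first is the push-forward by the rotation; it is present only if $\Omega$ is fixed. The second, denoted by $Qh$, comes from the pull-backs to non-fixed sides. There are finitely many of these, and their closures form a compact set $Y\subset W$. So $Qh$ is holomorphic on all of $\widehat C_\Omega$, and
\begin{equation}\label{eq:Q}
|Qh|\lesssim\sup_Y|h|\quad\text{on }\Gamma_\Omega\cup\widehat\Gamma_\Omega .
\end{equation}
Let $\|h\|$ be the maximum of $|h|$ on $\partial W$, weighted by $|\psi_\Omega'|\circ\psi_\Omega^{-1}$ on the curves in fixed sides. This norm is equivalent to $\sup_W|h|$, and the rotations preserve the weighted maxima.

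\begin{lemma}\label{lem:poly}
There is $q$ such that $\|T^nh\|\lesssim n^q\|h\|$ for all $h$ and all $n\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:lower} and Cauchy's estimate, $\sup_X|h|\lesssim s\|h\|+s^{-A}\|h\|_1$ for all small $s$. Optimize in $s$ and apply the two-constants theorem in $W\setminus X$. This gives $0<\alpha<1$ with $\sup_Y|h|\lesssim\|h\|^{1-\alpha}\|h\|_1^\alpha$. By \eqref{eq:Q},
$$\|Th\|\le\|h\|+C\|h\|^{1-\alpha}\|h\|_1^\alpha .$$
Since $\|T^nh\|_1\le\|h\|_1\lesssim\|h\|$, the numbers $M_n=\max(1,\|T^nh\|/\|h\|)$ satisfy $M_{n+1}\le M_n+CM_n^{1-\alpha}$. Hence $M_n^\alpha\lesssim n$.
\end{proof}

\subsection*{Approximate eigenforms}
Let $\psi=\psi_\Delta$, and let $\lambda$ be the multiplier of the rotation in $\Delta$. The curves $\widehat\Gamma_\Delta$ and $\Gamma_\Delta$ correspond to radii $r_1<r_0<1$. For $k\ge1$ put
$$c_k(h)=\frac1{2\pi i}\int_{|\zeta|=\rho}\zeta^k\,h(\psi(\zeta))\,\psi'(\zeta)\,d\zeta ,$$
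which does not depend on $\rho\in[r_0,1)$. The push-forward by the rotation multiplies $c_k$ by $\lambda^k$. For $Qh$ we can move the contour to $|\zeta|=r_1$. So by \eqref{eq:Q},
\begin{equation}\label{eq:mode}
|c_k(Th)-\lambda^kc_k(h)|\lesssim r_1^k\|h\| .
\end{equation}

\begin{lemma}\label{lem:eigen}
There are $b,C>0$ and functions $h_k$ such that, for large $k$,
$$\|h_k\|\le e^{Ck},\qquad\|Th_k-\lambda^kh_k\|_1\le e^{-bk},\qquad|c_k(h_k)|\ge1/2 .$$
\end{lemma}

\begin{proof}
We begin with the Faber type function
$$e_k(z)=\frac1{2\pi i}\int_{|\zeta|=\rho}\frac{\zeta^{-k-1}\,d\zeta}{z-\psi(\zeta)} ,$$
for $z$ in the bounded domain enclosed by $\psi(\{|\zeta|=\rho\})$. This is the domain containing $K$, and the value does not depend on $\rho\in[r_1,1)$. Fix $r_2\in(r_1,r_0)$. Taking $\rho=r_2$ gives $\|e_k\|\lesssim r_2^{-k}$. Taking $\rho$ close to 1 gives $\|e_k\|_1\le e^{o(k)}$.

By Cauchy's formula, on $\{r_1\le|\zeta|<r_2\}$ the function $\zeta^{-k-1}-e_k(\psi(\zeta))\psi'(\zeta)$ is, up to sign, $\psi'(\zeta)$ times the same integral over the circle of radius $r_2$. (At $|\zeta|=r_1$ we define $e_k$ using a slightly smaller radius.) So it is $O(r_2^{-k})$ on $|\zeta|=r_1$. Hence $c_k(e_k)=1+O((r_1/r_2)^k)$.

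Choose $b>0$ with $2b(q+1)<\log(r_2/r_1)$, and let $n_k=\lceil e^{2bk}\rceil$. By \eqref{eq:mode} and Lemma \ref{lem:poly}, for $n\le n_k$,
$$|\lambda^{-kn}c_k(T^ne_k)-1|\lesssim(r_1/r_2)^kn_k^{q+1}\longrightarrow0\quad\text{as }k\to\infty .$$
Put $h_k=n_k^{-1}\sum_{n=0}^{n_k-1}\lambda^{-kn}T^ne_k$. Then $c_k(h_k)\to1$, and $\|h_k\|\le e^{Ck}$ by Lemma \ref{lem:poly}. The sum for $Th_k-\lambda^kh_k$ telescopes, so its $L^1$ norm is at most $2\|e_k\|_1/n_k\le e^{-bk}$.
\end{proof}

It remains to show that such functions cannot exist. The use of a periodic orbit to exclude approximate eigenfunctions is in the spirit of Dolgopyat \cite{Do}.

\begin{proof}[Proof of Proposition \ref{prop:rot}]
Since $\lambda$ is not a root of unity, we can let $k\to\infty$ along a sequence on which $\lambda^k\to-\omega/|\omega|$. Let $u$ be the upper semicontinuous regularization of $\limsup_k\frac1k\log|h_k|$. It is subharmonic on $W$ or identically $-\infty$, and it agrees with the upper limit quasi-everywhere. Put $m=\max_Ku$.

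We have $m\ge0$. Otherwise, by Hartogs' lemma, $h_k\to0$ uniformly near $K$, and taking $\rho$ close to 1 gives $c_k(h_k)\to0$. Fix $\eps>0$ and put $M=e^{(m+\eps)k}$. Again by Hartogs' lemma, $|h_k|+|h_k'|\lesssim M$ on a fixed neighbourhood of $K$. Below we write $h=h_k$, and the constants do not depend on $k$.

\emph{Step 1: an estimate at $p$.} Put
$$D_n=L^n|h|-|h|+|T^nh-\lambda^{kn}h| .$$
Since $|T^nh|\le L^n|h|$, we have $D_n\ge0$ almost everywhere. By Lemmas \ref{lem:nu} and \ref{lem:eigen}, $\int D_n\,d\nu\le ne^{-bk}$. Let $\beta=b/(A+1)$ and $s=e^{-\beta k}$. Suppose that a function $Z$ on $\D(p,s)$ has Lipschitz constant $\lesssim M$, and that $Z\le D_n$ almost everywhere there. Averaging over this disc and using \eqref{eq:lower} and $M\ge1$, we get
\begin{equation}\label{eq:atp}
Z(p)\lesssim Ms+ne^{-bk}s^{-A}\lesssim nMe^{-\beta k}.
\end{equation}

\emph{Step 2: $h$ is small at $p$.} The function $t=(h\circ G_1)\,G_1'$ is one of the terms of $Th$, so $|t|+|Th-t|\le L|h|$. Therefore
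$$Z:=|t|+|\lambda^kh-t|-|h|\le D_1 .$$
At the fixed point, $Z(p)=|h(p)|\,(|\omega|+|\lambda^k-\omega|-1)$. The bracket tends to $2|\omega|$. So \eqref{eq:atp} gives
\begin{equation}\label{eq:hp}
|h(p)|\lesssim Me^{-\beta k}.
\end{equation}

\emph{Step 3: $h$ is small on the preimages of $X$.} Fix $y\in K$ with $f^j(y)=x\in X$ and $(f^j)'(y)\ne0$. The constants may now depend on $y$. Let $F_0$ be the local branch of $f^{-j}$ sending $x$ to $y$. Let $n=\lfloor\beta'k\rfloor$, where $\Lambda^{\beta'}=e^{\beta/2}$, and let $G$ be the composition of $n$ maps $G_1,G_2$ with $x\in G(X)$. For large $k$ the branch $F=F_0\circ G$ is defined on $V$ and preserves $K$. Hence
$$Z:=|h\circ F|\,|F'|-|h|\le D_{n+j}.$$
Near $p$ the derivatives $F'$ and $F''$ are bounded, so \eqref{eq:atp} applies. With \eqref{eq:hp} it gives $|h(F(p))|\lesssim\Lambda^nkMe^{-\beta k}$. Since $|F(p)-y|\lesssim\vartheta^n$, we obtain
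$$|h_k(y)|\lesssim M\big(ke^{-\beta k/2}+\vartheta^{\beta'k}\big).$$
Put $\delta=\min(\beta/2,\beta'\log(1/\vartheta))>0$. This number depends neither on $y$ nor on $\eps$. Letting $k\to\infty$ and then $\eps\to0$, we find $\limsup_k\frac1k\log|h_k(y)|\le m-\delta$.

Only countably many points of $E=\bigcup_j(f|_K)^{-j}(X)$ have been excluded. So $u\le m-\delta$ quasi-everywhere on $E$. By Lemma \ref{lem:max}, $u\le m-\delta$ on $K$. This contradicts the definition of $m$.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:local}.

\section{Examples}\label{sec:ex}

Analytic arcs occur as proper components already for cubic polynomials \cite{PZ}. Analytic Jordan curves do not occur in this way for polynomials, but they do for rational maps. Consider the following symmetric version of the Cantor sets of circles in \cite{Mc}:
$$f(z)=z^4\,\frac{1-a^8z^8}{z^8-a^8},\qquad a>0\text{ small}.$$
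This map preserves $\T$. The discs $\{|z|\le a^3\}$ and $\{|z|\ge a^{-3}\}$ lie in the basins of $0$ and $\infty$. On $\{a^{7/8}\le|z|\le a^{-7/8}\}$ we have $f(z)=z^{-4}(1+O(a))$. So the successive preimages of the circles $|z|=a^{\pm3}$ in this annulus lie in the Fatou set and converge to $\T$ from both sides. Hence $\T$ is a component of $J(f)$, and $J(f)\neq\T$.

The situation of Section \ref{sec:rot} also occurs for proper components. Let
$$R(z)=\frac{z(z+\lambda_1)}{1+\lambda_2z},$$
where $\lambda_1,\lambda_2$ are Diophantine rotations with $\lambda_1\lambda_2\ne1$. The Julia set $K$ of $R$ is connected \cite{Mi}. By \cite{Sh}, every Fatou component is eventually mapped onto one of the two Siegel discs, at $0$ and $\infty$.

Take a strictly preperiodic component mapped onto a Siegel disc, and a non-critical point in it. Choose charts at this point and at its image in which $R(z)=z$. Replace $R$ by $z+\eps\chi(z)/z$, where $\chi$ is a smooth cut-off function with small support, equal to 1 near $0$, and $\eps$ is small. The new map is quasiregular of degree 3. The set where it is not holomorphic is mapped into the Siegel disc, so each orbit meets this set at most once. By \cite{Sh}, the map is quasiconformally conjugate to a cubic rational map.

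Every side of $K$ still has a collar which is eventually mapped into a Siegel disc. So the image of $K$ is a fixed component of the new Julia set, and it has another preimage, near the added pole. All its periodic sides are rotation sides. By Proposition \ref{prop:rot} its hyperbolic dimension is larger than 1.

\section{Final remarks and questions}

\noindent COMMENT 1. By the Straightening Theorem \cite{DH}, Theorem \ref{thm:local} applies to every polynomial-like map with connected Julia set. This case was noted in \cite[Comment 2]{PZ}, together with the objection that a quasiconformal map may reduce a dimension larger than 1 to 1. Theorem \ref{thm:local} shows that a conjugacy between holomorphic maps near a non-trivial fixed component cannot do this, unless the component is homeomorphic to a circle or an interval.

\medskip

\noindent COMMENT 2. For polynomials every non-trivial component is eventually periodic, see the discussion in \cite{PZ}. Rational maps can have non-trivial wandering components \cite{Mc}, and our theorems say nothing about them.

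\smallskip
\noindent{\bf Question.} Can a non-trivial wandering component of the Julia set of a rational map have finite length?

\medskip

\noindent COMMENT 3. The rational model supplied the structure of the sides, the shrinking and counting of inverse branches, and Lemma \ref{lem:max}. Without a model, a side might carry a circle diffeomorphism which is not analytically linearizable. The argument of Section \ref{sec:rot} does not cover such a side.

\smallskip
\noindent{\bf Question.} Does the alternative of Theorem \ref{thm:local} hold for every non-trivial invariant continuum $K\subset\C$ satisfying \eqref{eq:N} on which $f$ is exact?

\begin{thebibliography}{PUZ}

\bibitem[Bi]{Bi} C. J. Bishop, \emph{A transcendental Julia set of dimension 1}, Invent. Math. 212 (2018).

\bibitem[BJ]{BJ} C. J. Bishop, P. W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997).

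\bibitem[DU]{DU} M. Denker, M. Urba\'nski, \emph{On Sullivan's conformal measures for rational maps of the Riemann sphere}, Nonlinearity 4 (1991).

\bibitem[Do]{Do} D. Dolgopyat, \emph{Prevalence of rapid mixing in hyperbolic flows}, Ergodic Theory Dynam. Systems 18 (1998).

\bibitem[DH]{DH} A. Douady, J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem[Fa]{Fa} P. Fatou, \emph{Sur les \'equations fonctionnelles. Troisi\`eme m\'emoire}, Bull. Soc. Math. France 48 (1920).

\bibitem[GX]{GX} Y. Gao, L. Xu, \emph{Dimension dichotomy of connected Julia sets}, arXiv:2612.05621.

\bibitem[Ha]{Ha} D. H. Hamilton, \emph{Length of Julia curves}, Pacific J. Math. 169 (1995).

\bibitem[LPS]{LPS} L. Lomonaco, C. L. Petersen, W. Shen, \emph{On parabolic external maps}, Discrete Contin. Dyn. Syst. 37 (2017).

\bibitem[Ly]{Ly} M. Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems 3 (1983).

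\bibitem[Ma]{Ma} N. G. Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. 1 (1990).

\bibitem[MR]{MR} R. Ma\~n\'e, L. F. da Rocha, \emph{Julia sets are uniformly perfect}, Proc. Amer. Math. Soc. 116 (1992).

\bibitem[Mc]{Mc} C. T. McMullen, \emph{Automorphisms of rational maps}, in: Holomorphic Functions and Moduli I, Springer, 1988.

\bibitem[MS]{MS} W. de Melo, S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem[Mi]{Mi} J. Milnor, \emph{Geometry and dynamics of quadratic rational maps}, Experiment. Math. 2 (1993).

\bibitem[P]{P} F. Przytycki, \emph{On the hyperbolic Hausdorff dimension of the boundary of a basin of attraction for a holomorphic map and of quasirepellers}, Bull. Pol. Acad. Sci. Math. 54 (2006).

\bibitem[PU]{PU} F. Przytycki, M. Urba\'nski, \emph{Conformal Fractals: Ergodic Theory Methods}, Cambridge University Press, 2010.

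\bibitem[PUZ]{PUZ} F. Przytycki, M. Urba\'nski, A. Zdunik, \emph{Harmonic, Gibbs and Hausdorff measures on repellers for holomorphic maps, I}, Ann. of Math. 130 (1989).

\bibitem[PZ]{PZ} F. Przytycki, A. Zdunik, \emph{On Hausdorff dimension of polynomial not totally disconnected Julia sets}, arXiv:2003.12612.

\bibitem[Ra]{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem[Sh]{Sh} M. Shishikura, \emph{On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).

\bibitem[Zd]{Zd} A. Zdunik, \emph{Parabolic orbifolds and the dimension of the maximal measure for rational maps}, Invent. Math. 99 (1990).

\end{thebibliography}

\end{document}
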